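# A short proof of the chemical distance bound for the critical planar random-cluster model

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the critical random-cluster model with $1\le q\le4$, the shortest open crossing of a box of size $n$ has expected length at most $Cn^{2-\delta}$ times the three-arm probability. We prove this by a single induction, in which the lowest crossing is rerouted along short circuits taken from an independent configuration. We also prove the boundary estimate that the case $q=4$ requires.

## 1. Introduction

Fix $q\in[1,4]$ and $p=\sqrt q/(1+\sqrt q)$. Let $\phi_G^\xi$ be the random-cluster measure on $G\subset\mathbb Z^2$ with boundary condition $\xi$, and $\mathbb E_G^\xi$ its expectation. The free boundary condition is written $0$, and $\phi$ is the infinite-volume measure. A *face* is a unit square. A *dual path* is a path of faces that crosses only closed edges.

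Let $B(n)=[-n,n]^2$. Let $H_n$ be the event that $B(n)$ has an open left–right crossing, and let $S_n$ be the least number of edges in one.

Let $A_3(r,n)$ be the event that two vertex-disjoint open paths and one dual path cross the annulus $B(n)\setminus B(r)$. For $n\le2r$ we take it to be the sure event. Put $A_3(n)=A_3(1,n)$. By finite energy, the other usual conventions near the origin change its probability by a bounded factor.

**Theorem 1.** *There are $\delta>0$ and $C<\infty$, depending only on $q$, such that for all $n$ and $\xi$,*
$$\mathbb E^\xi_{B(n)}[S_n\mid H_n]\le Cn^{2-\delta}\,\phi^\xi_{B(n)}(A_3(n)).$$

### Previous results

For $q=1$, the bound with $\delta=0$ comes from the lowest crossing [KZ, MZ]. Damron, Hanson and Sosoe improved it by a factor $o(1)$ in [DHS17], and by $n^{-\delta}$ in [DHS21]. Theorem 1 is the main theorem of Reeves [R], who adapts [DHS21] to the random-cluster model and refers to it for several steps. I know of no other proof.

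That proof builds shortcuts between five-arm points and bounds from below the length they bypass. It proves a large deviation bound conditional on a three-arm event, using arm separation from circuits with defects. It then iterates the construction inside U-shaped regions.

The crossing and quasi-multiplicativity estimates that [R] quotes from [DMT] are stated for $q<4$. The crossing estimate is expected to fail at $q=4$ [DMT, §1.6].

### What is new

The main contribution is the argument of Section 3, which replaces all the steps just listed. It rests on three observations.

1. The configuration above the lowest crossing dominates a sample that is *independent* of the crossing. Every circuit of that sample can therefore be used as a bypass.
2. The lowest crossing has dimension larger than $1$. A circuit made of many small crossings placed in a row is therefore much shorter than a typical piece of the lowest crossing of the same diameter.
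3. Such circuits are rare, but they occur at each scale with probability bounded below. The maximal squares that they surround form a tiling, so the expected cost of rerouting is a sum of areas.

For $q<4$, Sections 2–4 and standard estimates give the theorem. Sections 5 and 6 supply those estimates at $q=4$. This needs a new lower bound on the probability of touching a free boundary (Lemma 4). No result of [R], [DHS17] or [DHS21] is used.

The idea of improving the lowest crossing by shortcuts, inductively in the scale, is due to [DHS17, DHS21], as is the use of [AB] in Lemma 2. Conditioning on the lowest crossing is classical in RSW theory. Rerouting along cheap circuits in annuli is familiar from work on random metrics, such as [GM].

## 2. Standard tools

Constants $c,C>0$ depend only on $q$, and integer parts are omitted. We write $X^{+t}$ for the closed $\ell^\infty$-neighbourhood of radius $t$ of a set $X$. Put $\pi(r,n)=\phi(A_3(r,n))$ and $\pi(n)=\pi(1,n)$.

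We use the FKG inequality, the domain Markov property, comparison of boundary conditions, finite energy and self-duality [G]. We also use four known estimates.

**(RSW)** [DST, Theorems 3 and 4]. Let $R$ be a rectangle with sides in $[m/\kappa,\kappa m]$ and $R^{+m}\subset G$. Under any $\phi^\xi_G$, an open crossing of $R$ in a given direction has probability at least $c(\kappa)>0$. So does a dual crossing.

**(Mix)** [DST, Theorem 5]. If $E$ depends only on the edges of $B(n)$, then $c\phi(E)\le\phi^\xi_{B(2n)}(E)\le C\phi(E)$ for all $\xi$.

**(QM)** For $1\le r\le n$, we have $\pi(r)\,\pi(2r,n)\le C\pi(n)$.

For $q<4$ this is ordinary quasi-multiplicativity [DMT, Proposition 6.3]. For $q=4$ it follows from [GMM]; see Section 5.

**(AB)** [AB, Theorem 1.3 and the covering bound after it]. There is $\beta>0$ with the following property. For each $\eta>0$ there is $c_\eta>0$ such that, for $1\le m\le n$, with $\phi$-probability at least $1-\eta$, every open path in $B(3n)$ of diameter at least $n$ meets at least $c_\eta(n/m)^{1+2\beta}$ squares of the grid $m\mathbb Z^2$.

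The hypothesis of [AB] is that $k$ well-separated thin rectangles are all crossed lengthwise with probability at most $Ce^{-ck}$. It follows from (RSW) and the domain Markov property, by blocking the rectangles one at a time.

### The lowest crossing

If a lattice rectangle $R$ has an open left–right crossing, let $\ell$ be the lowest self-avoiding one. Otherwise put $\ell=\emptyset$. We use two classical facts:

- The event $\{\ell=\lambda\}$ depends only on the edges on or below $\lambda$.
- The face on the lower side of any edge of $\ell$ is joined by a dual path to the row of faces just below $R$.

**Lemma 2.**

*(a) Let $Q$ be a lattice square of side $r\le w$ with $Q^{+4w}\subset R$. Then for all $\xi$,*
$$\phi_R^\xi(\ell\cap Q\ne\emptyset)\le C\,\pi(w)/\pi(r).$$

*(b) There is $C_1$ such that $m^2\pi(m)\le C_1(m/n)^{1+2\beta}\,n^2\pi(n)$ for $1\le m\le n$.*

*Proof.* (a) Suppose that $\ell$ meets $Q$. The two halves of $\ell$ and a dual path to the bottom realize the event $A_3(2r,w)$ centred at a corner of $Q$. Apply (Mix) and (QM).

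(b) Take $R=B(8n)$ and the measure $\phi$. By (RSW), with probability at least $c$ there are both an open left–right crossing of $[-8n,8n]\times[n,2n]$ and a dual top–bottom crossing of $[-n,n]\times[-9n,0]$. Then $\ell$ passes between the two, so it meets $B(2n)$ and has a subpath of diameter at least $n$ in $B(3n)$.

By (AB), the expected number of squares of $m\mathbb Z^2$ in $B(4n)$ that meet $\ell$ is at least $c(n/m)^{1+2\beta}$. By (a), it is at most $C(n/m)^2\pi(n)/\pi(m)$. ∎

## 3. The main estimate

Let $S_R$ be the least number of edges in an open left–right crossing of $R$, with $S_R=0$ if there is none. For $\delta\in(0,\beta]$, put
$$g(n)=n^{2-\delta}\pi(n).$$
Lemma 2(b) and $g(1)=1$ give, for every such $\delta$,
$$g(m)\le C_1(m/n)^{1+\beta}g(n)\quad(m\le n),\qquad n\le C_1g(n).\tag{1}$$

**Proposition 3.** *There are $\delta\in(0,\beta]$ and $M<\infty$ such that $\mathbb E_R^\xi[S_R]\le Mg(n)$ for every $n$, every lattice rectangle $R$ with sides at most $n$, and every $\xi$.*

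*Proof.* Let $\varepsilon\in(0,1)$ be a constant to be fixed in Step 5, and put $M=20C_1/\varepsilon$. By (1),
$$20r\le\varepsilon Mg(r)\qquad(r\ge1).\tag{2}$$
We choose $\delta=\delta(\varepsilon)$ in Step 2. The constants $c_0,C,C_2$ below do not depend on $\varepsilon$ or $\delta$.

We use strong induction on $n$. Assume the claim for all smaller values. By symmetry it then holds for top–bottom crossings too. Fix $R$ and $\xi$.

**Step 1: cheap circuits.** A *grid square* is a square of one of the nested grids $4^j\mathbb Z^2$, $j\ge0$. The *annulus* of a grid square $Q$ of side $r\ge4$ is the region between $\partial Q^{+r}$ and $\partial Q^{+3r}$. Call $Q$ *good* if its annulus contains an open circuit that surrounds $Q$ and has length at most $\varepsilon Mg(r)$.

*Claim.* There is $b=b(\varepsilon)\in(0,1)$, independent of $\delta$ and $n$, with the following property. If $4\le r\le n$, then $Q$ is good with probability at least $b$, under any boundary condition on its annulus.

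Let $K\ge4$ be a power of $4$. Suppose first that $r\ge K$, and put $m=r/K$. Line the inside of $\partial Q^{+2r}$ with a ring of fewer than $20K$ cells of size $m\times m$. Consider the following open crossings:

- a horizontal and a vertical crossing of each cell;
- a lengthwise crossing of each union of two consecutive cells.

There are at most $60K$ of them. If they all exist, their union contains a circuit around $Q$.

By (RSW), each of them exists with probability at least $c_0$. By the domain Markov property, the induction hypothesis applies to each of these rectangles, since $2m<n$. Markov's inequality then shows that each crossing exists *with length at most $2Mg(2m)/c_0$* with probability at least $c_0/2$.

These events are increasing, so by FKG they all occur with probability at least $(c_0/2)^{60K}$. By (1), the circuit then has length at most
$$120\,c_0^{-1}KMg(2m)\le CK^{-\beta}Mg(r).$$
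Fix $K=K(\varepsilon)$ so that $CK^{-\beta}\le\varepsilon$.

If instead $r<K$, the circuit $\partial Q^{+2r}$ has length $20r$, which is short enough by (2). It is open with probability at least $c^{20K}$, by finite energy. This proves the claim.

**Step 2: an independent tiling.** Let $\omega\sim\phi_R^\xi$, with lowest crossing $\ell$. Let $\omega'\sim\phi^0_R$ be independent of $\omega$. From now on, "good" refers to $\omega'$.

Call a grid square $Q$ of side $r\ge4$ *eligible* if $Q^{+4r}\subset R$. Declare every face of $R$ to be eligible and good. The *tiles* are the maximal grid squares that are both eligible and good. They partition the faces of $R$. Write $r_Q$ for the side of a tile $Q$. If $r_Q\ge4$, fix a circuit $\Gamma_Q$ as in the definition of good.

For a face $x$ of $R$, let $w(x)$ be the side of the largest eligible square containing $x$. This is deterministic, and all smaller grid squares containing $x$ are also eligible. Let $\rho(x)\le w(x)$ be the side of the tile containing $x$.

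The annuli of the grid squares containing $x$ are disjoint. So Step 1 gives
$$\mathbb P\big(\rho(x)\le4^{-k}w(x)\big)\le(1-b)^k\qquad(k\ge0).$$
Fix $\delta=\delta(\varepsilon)\le\beta$ so small that $\sum_{k\ge0}b(1-b)^k4^{k\delta}\le2$. Comparison with a geometric variable yields
$$\mathbb E[\rho(x)^{-\delta}]\le2w(x)^{-\delta}.\tag{3}$$

**Step 3: replacing $\omega$ by $\omega'$ above $\ell$.** Let $\lambda\neq\emptyset$ be a possible value of $\ell$. Let $F(\lambda,\omega)$ be the least length of a left–right crossing that uses only edges of $\lambda$ and $\omega$-open edges above $\lambda$. It is a decreasing function of the edges above $\lambda$. Put $F(\emptyset,\omega)=0$. Then $S_R\le F(\ell,\omega)$.

The edges above $\lambda$ meet the other edges of $R$ only at vertices of $\lambda$. Condition on those other edges, and compare the boundary conditions they induce.

- For $\omega$, on the event $\{\ell=\lambda\}$, *all* vertices of $\lambda$ are wired together.
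- For $\omega'$, *only* vertices of $\lambda$ can be wired together.

Hence the law of $\omega$ above $\lambda$, given $\ell=\lambda$, dominates the law of $\omega'$ there. Summing over $\lambda$ gives
$$\mathbb E_R^\xi[S_R]\le\mathbb E[F(\ell,\omega')].\tag{4}$$

**Step 4: rerouting.** We claim that, deterministically,
$$F(\lambda,\omega')\le n+\varepsilon M\sum_{\text{tiles }Q\text{ meeting }\lambda}g(r_Q).\tag{5}$$

Add one row of faces below $R$ and one above it. Let $\mathcal U$ consist of the faces below $\lambda$, together with the faces inside $\Gamma_Q$ for each tile $Q$ with $r_Q\ge4$ that meets $\lambda$. The set $\mathcal U$ contains the bottom row and avoids the top row. By planar duality, the edges separating $\mathcal U$ from its complement contain a left–right crossing of $R$.

Let $e$ be such an edge, between faces $x\in\mathcal U$ and $y\notin\mathcal U$. Since $y$ is above $\lambda$, the edge $e$ is on or above $\lambda$. There are two cases.

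- If $x$ is inside one of the chosen circuits, then $e$ lies on that circuit and is $\omega'$-open.
- Otherwise $x$ is below $\lambda$, so $e\in\lambda$. Either $x$ is in the bottom row, or its tile meets $\lambda$. In the latter case the tile must be $x$ itself, since $x$ is inside no chosen circuit.

So every such edge is allowed in the definition of $F$. The bottom row accounts for at most $n$ of them. Each tile $Q$ meeting $\lambda$ accounts for at most $\varepsilon Mg(r_Q)$, where for single faces we use (2). This proves (5).

**Step 5: summing.** The tiling is independent of $\ell$. By Lemma 2(a), given $\omega'$, a tile $Q$ containing $x$ meets $\ell$ with probability at most $C\pi(w(x))/\pi(r_Q)$. (This is trivial if $w(x)=1$.)

Now $g(r_Q)/\pi(r_Q)=r_Q^2\cdot r_Q^{-\delta}$, and $Q$ has $r_Q^2$ faces. So (4), (5) and (3) give
$$\mathbb E_R^\xi[S_R]\le n+C\varepsilon M\sum_{x}\pi(w(x))\,\mathbb E[\rho(x)^{-\delta}]\le n+2C\varepsilon M\sum_x\frac{g(w(x))}{w(x)^2}.$$

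A face with $w(x)=w$ lies within distance $20w$ of $\partial R$, so there are at most $Cnw$ such faces. By (1), the last sum is at most
$$C\sum_{w=4^j\le n}\frac nw\,g(w)\le Cg(n)\sum_{w=4^j\le n}(w/n)^\beta\le Cg(n).$$
Using (2) for the term $n$, we obtain
$$\mathbb E_R^\xi[S_R]\le C_2\,\varepsilon Mg(n),$$
where $C_2>1$ depends only on $q$. The choice $\varepsilon=1/C_2$ closes the induction. ∎

## 4. Proof of Theorem 1

It remains to account for the boundary condition. For all $n\ge2$ and all $\xi$,
$$\phi^\xi_{B(n)}(H_n)\ge\frac c{(\log n)^{8}},\qquad \phi^\xi_{B(n)}(A_3(n))\ge\frac{c\,\pi(n)}{(\log n)^{12}}.\tag{6}$$
For $q<4$ these bounds hold without the logarithms, as standard consequences of the crossing and separation estimates in [DMT, Theorem 1.2 and Proposition 6.2]. We prove (6) for all $q\in[1,4]$ below.

Proposition 3, the inequality $\pi(2n)\le\pi(n)$ and (6) give
$$\mathbb E^\xi_{B(n)}[S_n\mid H_n]\le\frac{Mg(2n)}{\phi^\xi_{B(n)}(H_n)}\le C(\log n)^{20}\,n^{2-\delta}\,\phi^\xi_{B(n)}(A_3(n)).$$
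Replacing $\delta$ by $\delta/2$ proves Theorem 1. ∎

## 5. The estimates (QM) and (6) for all $q\le4$

Let $D_m=[-m,m]\times[0,m]$.

**Lemma 4.** *For $m\ge2$, under $\phi^0_{D_{6m}}$, the rectangle $[-3m,3m]\times[0,m]$ has an open top–bottom crossing with probability at least $c(\log m)^{-4}$.*

For $q<4$, rectangles of bounded aspect ratio are crossed with probability at least $c$ under any boundary condition [DMT, Theorem 1.2], which gives the lemma. The case $q=4$ is proved in Section 6.

We also use arm separation, in the following form due to Gassmann, Manolescu and Mohanarangan.

**Arm exposition** [GMM, Theorem 1]. There are small constants $\eta,c>0$ such that the following holds for any percolation measure, for $n$ large and $r<n/2$. There is a randomized exploration that, given $A_3(r,n)$, succeeds with probability at least $c$. Success means:

- The explored set lies in the annulus. It contains disjoint paths $\lambda_1,\lambda_2,\lambda_3$ starting on $\partial B(r)$, two open and one dual.
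- Each $\lambda_i$ has a *tube* $T_i\subset B((1+2\eta)n)\setminus B(n/2)$. This is a chain of at most $\eta^{-2}$ adjacent squares of side $2\eta n$, the first of which lies outside $B(n)$. Every curve in $T_i$ from the first square to the last meets $\lambda_i$.
- The *zone* $Z_i$ is the component of the first square in $T_i\setminus\lambda_i$. The three zones are unexplored and disjoint.

For $r$ large the same holds inwards. The paths then start on $\partial B(n)$, and the tubes have scale $r$ and begin inside $B(r)$.

Exposed arms can be extended by the comparison used in Step 3. Suppose that $\lambda_i$ is open, and condition on everything outside $Z_i$. Since $\lambda_i$ is wired, the configuration in $Z_i$ dominates the restriction of $\phi^0_{T_i}$. Moreover, a crossing of $T_i$, stopped on reaching $\lambda_i$, lies in $Z_i$. This remains true when the tube and its zone are prolonged by a corridor attached to the first square. The same holds for the dual arm, by duality.

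*Proof of (QM).* By monotonicity we may assume that $r$ is large. Let $L$ be a large constant, and suppose that $n>2Lr$. Expose $A_3(1,r)$ outwards and $A_3(Lr,n)$ inwards. By (Mix), both explorations succeed with probability at least $c\pi(r)\pi(Lr,n)$.

The three colours have only one cyclic arrangement. So we can join the tubes in pairs of the same colour by disjoint corridors of width at least $cr$ and length at most $Cr$. By (RSW) and the comparison above, each pair of arms is joined with conditional probability at least $c$. Hence
$$\pi(n)\ge c\pi(r)\pi(Lr,n)\ge c\pi(r)\pi(2r,n).$$
If $n\le2Lr$, prolong the inner tubes beyond $B(2Lr)$ instead. This gives $\pi(n)\ge c\pi(r)$. ∎

*Proof of (6).* We may assume that $n$ is large. Place rotated copies of $D_{6m}$, with $m=n/6$, on the left and right sides of $B(n)$. Join the two crossings from Lemma 4 by crossings in the bulk. FKG and (RSW) give the first bound.

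For the second bound, (Mix) gives $\phi^\xi_{B(n)}(A_3(n/2))\ge c\pi(n)$. Expose these arms outwards. Prolong the tubes by disjoint corridors, each ending in a copy of $D_{6m}$ with base on $\partial B(n)$, where $m$ is a small fixed multiple of $n$.

By Lemma 4, (RSW), FKG and the comparison above, each arm extends to the boundary with conditional probability at least $c(\log n)^{-4}$. For the dual arm, apply Lemma 4 on the dual lattice to reach the outermost faces of $B(n)$, and close one more edge by finite energy. ∎

## 6. Proof of Lemma 4 for $q=4$

The proof is a second moment argument. The first moment comes from an exact identity. The edge-flipping step behind it is the $q=4$ form of the relation for Smirnov's parafermionic observable (see [DST]).

**Lemma 5.** *Let $q=4$ and $G=B(m)$. Let $X$ be the number of vertices of $\partial G$ whose cluster contains or surrounds the centre of $G$. Then $2\le\mathbb E^0_G[X]\le C\log(2m)$.*

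*Proof.* We use the loop representation. There is one loop along the outer boundary of each cluster and one along each of its holes. Since $p/(1-p)=2$ and $q=4$, Euler's formula shows that the weight of a configuration is proportional to $2^{\#\text{loops}}$.

Orient each loop $L$ with its cluster on the left. Put $o(L)=1$ for outer boundaries and $o(L)=-1$ for the other loops. A *corner* is a pair consisting of a vertex of $G$ and an incident face of $\mathbb Z^2$. Each corner is traversed by exactly one loop.

Between consecutive corners, a loop makes a quarter turn at the midpoint of an edge. It turns right if the edge is open, and left if the edge is closed or is not in $G$. The number of left turns minus the number of right turns is $4o(L)$. Let $T(L)$ be the number of turns at edges not in $G$.

*An identity.* Let $L_a$ be the loop through a fixed corner $a$, and fix an edge $e$ of $G$. Flipping $e$ is a bijection from the configurations in which $L_a$ turns twice at $e$ to those in which it turns once. The flip splits $L_a$ in two, so it doubles the weight. It also reverses the direction of turning at $e$. Hence the expected signed number of turns of $L_a$ at $e$ is zero. Summing over $e$,
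$$\mathbb E[T(L_a)]=4\,\mathbb E[o(L_a)].\tag{7}$$

Walk from a face outside $G$ to the origin, alternating between faces and incident vertices. Each step crosses a corner. Give it the sign $+$ if the step ends at a vertex, and $-$ otherwise. The signed number of crossings of a loop $L$ is its winding number $o(L)\mathbf 1\{L\text{ surrounds }0\}$.

Sum (7) over these corners with their signs, and note that $T(L)>0$ forces $o(L)=1$. With $N$ the number of loops surrounding $0$, we get
$$\mathbb E\Big[\sum_{L\text{ surrounds }0}T(L)\Big]=4\,\mathbb E[N].$$
Each vertex of $\partial G$ has one or two edges not in $G$, so the sum on the left lies between $X$ and $2X$. Since $N\ge1$, it remains to show that $\mathbb E[N]\le C\log(2m)$.

*Counting loops.* List the clusters $\mathcal C_1,\mathcal C_2,\dots$ that contain or surround $0$, from the outside in. Each contributes at most two loops to $N$. Their $\ell^\infty$-distances $d_i$ from $0$ strictly decrease.

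Condition on $\mathcal C_1,\dots,\mathcal C_i$, with $d_i\ge2$. The configuration in the hole of $\mathcal C_i$ containing $0$ has free boundary condition, so it is dominated by $\phi$. If $d_{i+1}>d_i/2$, this hole contains an open circuit that surrounds $B(d_i/2)$ but not $B(d_i)$.

A dual circuit around $B(d_i)$, joined by a dual path to $B(d_i/2)$, excludes such an open circuit. By (RSW), this dual event has $\phi$-probability at least $c$. Thus $d_{i+1}\le d_i/2$ with conditional probability at least $c$, and $\mathbb E[N]\le C\log(2m)$. ∎

Let $\mu=\lim_m\phi^0_{D_m}$ be the free half-plane measure. It is invariant under horizontal translations and is dominated by $\phi$.

**Step 1: mixing.** If $E$ is increasing and depends only on $D_m$, then
$$\mu(E\mid\text{edges outside }D_{2m})\le C\phi^0_{D_{2m}}(E)\le C\mu(E).\tag{8}$$
To see this, let $\nu$ be the conditional measure. Let $W$ be the event that $D_m$ is not connected to $\partial B(2m)$. By (RSW) and comparison of boundary conditions, $\nu(W\mid E)\ge c$. Revealing the clusters of $\partial B(2m)$ leaves a free boundary condition, so $\nu(E\mid W)\le\phi^0_{D_{2m}}(E)$. These two bounds give (8).

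**Step 2: a lower bound for one arm.** Let $U_m$ be the event that $0$ is connected to height $m$ inside $[-2m,2m]\times[0,m]$. Apply Lemma 5 to the square $[-m,m]\times[0,2m]$. By symmetry, some vertex of its bottom side is counted by $X$ with probability at least $c/m$. The cluster of that vertex then reaches height $m$. Translating the vertex to $0$ gives
$$\mu(U_m)\ge\phi^0_{D_{2m}}(U_m)\ge c/m.\tag{9}$$

**Step 3: an upper bound for one arm.** Put $h(r,m)=\mu(D_r\leftrightarrow\partial B(m))$ for $r<m$, and $h(r,m)=1$ otherwise. We claim that
$$h(r,m)\le C\,(r/m)\log(2m)\qquad(r,m\ge1).\tag{10}$$

Let $\alpha>0$ be a small constant. If $r>\alpha m/4$, then (10) is trivial. So assume that $r\le\alpha m/4$, and let $V$ be the event that $D_r$ is connected to height $\alpha m$ inside $D_m$.

Let $G=[-4m,4m]\times[0,8m]$. For an integer $x$ with $|x|\le m$, consider four increasing events under $\phi_G^0$.

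1. The translate of $U_r$ by $(x,0)$. It has probability at least $c/r$, by (9).
2. An open circuit in $(x,0)+D_{3r}$ around $[x-2r,x+2r]\times[r,2r]$. It has probability at least $c$, by (RSW).
3. The translate of $V$ by $(x,r)$. It has probability at least $c\mu(V)$, by (8).
4. An open circuit in $G$, above height $\alpha m/2$, around $[-2m,2m]\times[\alpha m,4m]$. It has probability at least $c(\alpha)$, by (RSW).

If all four occur, each of these paths meets the next. Then the cluster of $(x,0)$ surrounds the centre of $G$. Apply FKG, sum over $x$, and use Lemma 5 to get
$$\mu(V)\le C(\alpha)\,(r/m)\log(2m).$$

Suppose now that $D_r\leftrightarrow\partial B(m)$ but $V$ fails. Then $D_r\leftrightarrow\partial B(m/4)$, and $[m/2,m]\times[0,\alpha m]$ or its mirror image is crossed lengthwise. By (RSW), such a crossing has probability tending to $0$ with $\alpha$, uniformly in $m$. So by (8) we can fix $\alpha$ such that
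$$h(r,m)\le C\,(r/m)\log(2m)+\tfrac18\,h(r,m/4).$$
Iterating this inequality proves (10).

**Step 4: the second moment.** Let $Y$ be the number of integers $x\in[-m,m]$ for which the translate of $U_m$ by $(x,0)$ occurs. By (9), $\mu[Y]\ge c$.

Suppose that $x$ and $y$ are both counted, and let $d=|x-y|\ge1$. Then each of them has an open arm to distance $d/5$. If $2d<m$, there is also an arm from $(x,0)+D_{2d}$ to distance $m$ from $(x,0)$. Applying (8) twice and then (10), this has probability at most
$$C\,h(1,d/5)^2\,h(2d,m)\le\frac{C(\log m)^3}{dm}.$$
Each diagonal term is at most $h(1,m)$. Summing gives $\mu[Y^2]\le C(\log m)^4$, and hence $\mu(Y>0)\ge c(\log m)^{-4}$.

On the event $\{Y>0\}$, the rectangle $[-3m,3m]\times[0,m]$ is crossed from top to bottom. By (8), the same lower bound holds under $\phi^0_{D_{6m}}$ up to a constant. This proves Lemma 4. ∎
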